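\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Existence of Noisy Rational Expectations Equilibrium]{Existence of Noisy Rational Expectations Equilibrium without Functional Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does a competitive asset market with private information and random supply have a rational expectations equilibrium? We prove that it does, for finitely many traders with general smooth risk-averse preferences, arbitrarily correlated signals, and any supply density. Beyond market clearing under pooled information, we need one condition: given the other traders' signals, the effect of some trader's signal on their total demand has no atoms. Markets clear exactly, and no genericity is involved. The equilibrium can be chosen arbitrarily close to full revelation, however large the noise. The condition cannot be dropped: we give a Grossman--Stiglitz economy with exponential utility, a binary signal, and nearly Gaussian supply that has no equilibrium. Smoothing its signal restores existence, but not with a locally Lipschitz price. The existence theorem extends to several assets under a rank condition.
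\end{abstract}

\maketitle

\section{Introduction}

Asset prices clear markets, and they also tell traders what others know. The standard account of this double role is the noisy rational expectations model of \citet{GS} and \citet{Hellwig}. Traders receive private signals, the supply of the asset is random, and each trader draws the correct inference from the price before choosing a position.

The model is usually solved by assuming constant absolute risk aversion (CARA) and normal distributions, guessing a linear price, and verifying the guess. Without such structure, even the existence of equilibrium is a long-standing problem. Conditional beliefs are not continuous in the price function, so the usual fixed-point theorems do not apply. This paper asks what suffices for existence when no functional form is available.

Earlier work offers two kinds of answers. One enlarges the class of solvable specifications, for instance to CARA utility with exponential families \citep{BD}. The other proves existence for generic state-dependent preferences \citep{Radner,Allen81,Jordan}. A generic theorem does not tell us whether a given market has an equilibrium. Nor does it speak to the thin class of economies in which all traders value a common payoff and noise enters only through supply.

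We give a condition that can be checked in a given market. Fix the signals of all traders but one, and consider the total demand that they would submit if they also saw the remaining signal. If this demand has an atomless distribution at almost every price, an equilibrium exists. With CARA utility, it is enough that the posterior induced by the remaining signal be atomless. With general utility, it is enough that one trader observe, among other things, the payoff plus independent Gaussian noise of any variance.

Our prices carry information in their fine digits. The use of highly irregular prices to obtain nearly revealing equilibria goes back to \citet{Jordan}, and \citet{PV} construct discontinuous, nearly revealing equilibria in the CARA-normal model. What we add is a local argument. Every set of states of positive probability contains a piece that can be put in exact equilibrium on its own, using only a null set of prices. Section~\ref{sec:lit} returns to the literature.

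\subsection{Summary of Model and Results}
There are finitely many price-taking traders, and supply has a density conditional on their signals. We obtain three sets of results.
\begin{enumerate}
\item \textbf{Existence.} With one risky asset, Theorem~\ref{thm:main} constructs an exact equilibrium under the atomlessness condition. Every trader's position is within any prescribed $\varepsilon$ of the position that she would choose if she saw all the signals.
\item \textbf{Limits.} Theorem~\ref{thm:none} gives a market that violates only this condition and has no equilibrium, continuous or otherwise. Proposition~\ref{prop:lip} gives a market that satisfies the condition and has no locally Lipschitz equilibrium.
\item \textbf{Several assets.} Theorem~\ref{thm:multi} proves existence when one trader's signal moves the others' demand in every direction.
\end{enumerate}

The idea is as follows. Call the distinguished trader informed and the others uninformed. Suppose that a price $p$ is meant to tell the uninformed to hold $h$ in total. For each value of the informed trader's signal, exactly one supply then clears the market. Some of these signals would make the uninformed want slightly more than $h$, and some slightly less. Because the signal is atomless, we can select a set of signals on which they want exactly $h$. We then let $h$ vary and record it in the digits of $p$, so faintly that the change of variables from $h$ to supply has Jacobian one. This covers a set of states of positive probability while using almost no prices. We repeat until no states are left.

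\section{Equilibrium by Local Pooling}\label{sec:main}
This section sets out the model, describes the construction, and proves the main theorem.

\subsection{General Model and Notation}
There are $N\ge2$ traders and $n$ risky assets. The main theorem has $n=1$, but we keep $n$ general for use in Section~\ref{sec:ext}. Trader $i$ observes a signal $x_i$ in a Polish space $X_i$. The profile $x\in X=\prod_iX_i$ has an arbitrary law $\mu$. Conditional on $x$, the supply $z\in\R^n$ has a Borel density $g(x,z)$. A \emph{state} is a pair $(x,z)$. We write $\lambda$ for Lebesgue measure.

Prices lie in an open set $J\subseteq\R^n$. Trader $i$ may hold position $a$ at price $p$ if $(p,a)\in O_i$, where $O_i\subseteq J\times\R^n$ is open and has nonempty convex sections $O_i(p)$. Her expected utility conditional on the state is a Borel function $W_i(x,p,a)$. Thus supply says nothing about payoffs beyond what $x$ says. The leading case, with payoff $v$, is
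\begin{equation}\label{eq:EU}
W_i(x,p,a)=\E\bigl[u_i\bigl(a\cdot(v-p)\bigr)\mid x\bigr].
\end{equation}
The general form also allows endowments, background risk, and private values.

\begin{assumption}[Concavity]\label{a:conc}
For every $i$ and $x$, the gradient $m_i=\nabla_aW_i$ exists and is continuously differentiable in $(p,a)\in O_i$, and $\partial_am_i$ is negative definite. For every $p\in J$, the equation $m_i(x,p,a)=0$ has a solution $a=d_i(x,p)$.
\end{assumption}

We call $d_i$ the \emph{pooled-information demand}. It is unique, and it is continuously differentiable in $p$ by the implicit function theorem.

\begin{assumption}[Clearing under pooled information]\label{a:clear}
Almost surely, there is a $p\in J$ with $\sum_id_i(x,p)=z$.
\end{assumption}

These two assumptions say only that the market would be well behaved if information were symmetric. Demand need not slope downward.

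\begin{definition}
An \emph{equilibrium} consists of a Borel price function $P(x,z)\in J$ and Borel demands $a_i(x_i,p)$ such that, almost surely, $\sum_ia_i(x_i,P)=z$ and each $a_i(x_i,P)$ is optimal. Optimal means that it lies in $O_i(P)$ and that no other position in $O_i(P)$ gives a positive expected gain in $W_i$, under the conditional law of $x$ given $(x_i,P)$.
\end{definition}

Split the profile as $x=(y,s)\in Y\times S$. Here $s$ is trader $N$'s signal, or one component of it, and $y$ is everything else. Write $\mu(dx)=\nu(dy)\mu_y(ds)$ and
\[
D(y,s,p)=\sum_{i<N}d_i(y,s,p).
\]
The Grossman--Stiglitz model is the case in which $N=2$ and $y$ is constant.

Throughout, fix $\varepsilon>0$ and a countable Borel partition $\mathcal P$ of $X$. An equilibrium is \emph{$(\varepsilon,\mathcal P)$-revealing} if, almost surely, the price determines both $y$ and the cell of $\mathcal P$ containing $x$, and $|a_i(x_i,P)-d_i(x,P)|\le\varepsilon$ for every $i$.

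\subsection{The Existence Theorem}
Our only substantive assumption is that $s$ has a diffuse effect on what the other traders would like to hold.

\begin{assumption}[Atomless influence]\label{a:atom}
There is one risky asset. For $\nu\otimes\lambda$-almost every $(y,p)\in Y\times J$, the law of $D(y,s,p)$ under $s\sim\mu_y$ has no atoms.
\end{assumption}

The effect may be arbitrarily small, and it need not be monotone or continuous in $s$. The following claim gives two sufficient conditions on primitives.

\begin{claim}\label{cl:suff}
Let $n=1$, let utilities have the form \eqref{eq:EU}, and suppose Assumption~\ref{a:conc} holds. Then Assumption~\ref{a:atom} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The traders $i<N$ have CARA utility, and $\E[e^{tv}\mid x]<\infty$ for all $t$ and $x$. Two draws of $s$ that are independent given $y$ almost surely induce different conditional laws of $v$.
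\item[(b)] Each $u_i'$ is positive and \eqref{eq:EU} may be differentiated under the expectation. The signal $s$ is real and has a positive density $\ell(s\mid v,y)$ such that $\ell(s'\mid v,y)/\ell(s\mid v,y)$ is strictly increasing in $v\in\R$ whenever $s'>s$.
\end{enumerate}
\end{claim}

Case (b) places no restriction on the remaining signals or on the supply density.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:conc}, \ref{a:clear} and \ref{a:atom}, there is an $(\varepsilon,\mathcal P)$-revealing equilibrium.
\end{theorem}

\subsection{The Construction}
We need three lemmas. The first finds sets of signals to pool, the second provides a code, and the third combines them. Claim~\ref{cl:suff} and the lemmas are proved in Appendix~\ref{app:main}.

Call a compact set $X'\subseteq X$ \emph{regular} if every $m_i$ and its first derivatives in $(p,a)$ are jointly continuous on $X'\times O_i$. By the implicit function theorem, $d_i$ and $\partial_pd_i$ are then jointly continuous on $X'\times J$. The map $x\mapsto(m_i(x,\cdot,\cdot))_i$ into the Polish space $\prod_iC^1(O_i;\R^n)$ is Borel, because countably many evaluations generate the Borel sets of that space. So, by Lusin's theorem, there are regular sets of probability arbitrarily close to one.

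Call a Borel set $R$ of states \emph{tame} if $g$ is positive and bounded on $R$, and the signal profiles occurring in $R$ lie in one regular set and in one cell of $\mathcal P$. Every Borel set of positive probability contains a tame set of positive probability.

Consider a triple $e=(y,p,h)$, where $h$ is the total position intended for the traders $i<N$. If trader $N$ knows $(y,s)$, the market clears at the supply
\[
z_e(s)=h+d_N(y,s,p).
\]
Define
\[
R_e=\{s:(y,s,z_e(s))\in R\},\qquad \mu^e(ds)=g(y,s,z_e(s))\,\mu_y(ds).
\]
For tame $R$, a Borel set $A\subseteq R_e$ is \emph{balanced at $e$} by positions $a_i\in O_i(p)$, $i<N$, if $\mu^e(A)>0$,
\begin{equation}\label{eq:bal}
\sum_{i<N}a_i=h,\qquad \int_Am_i(y,s,p,a_i)\,\mu^e(ds)=0\quad(i<N),
\end{equation}
and $|a_i-d_i(y,s,p)|\le\varepsilon$ for $\mu_y$-almost every $s\in A$.

\begin{lemma}[Balancing]\label{l:bal}
Suppose Assumptions~\ref{a:conc}--\ref{a:atom} hold, and let $R$ be tame with positive probability. There is a Borel set $E$ of triples, of positive $\nu\otimes\lambda\otimes\lambda$ measure, such that for each $e\in E$ some set $A_e\subseteq R_e$ is balanced at $e$ by positions $a_i(e)$. The set $\{(e,s):s\in A_e\}$ and the maps $a_i(\cdot)$ can be taken Borel.
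\end{lemma}

\begin{lemma}[A flat code]\label{l:code}
There are a compact set $C\subset\R^n$ with $\lambda(C-C)=0$ and a Borel map $c:Y\times\R^n\to C$ with the following property. For every $r>0$, almost all of $\R^n$ is covered by countably many Borel sets $H$ of diameter less than $r$, such that $c$ is injective on $Y\times H$ and
\begin{equation}\label{eq:flat}
|c(y,h)-c(y,h')|\le2|h-h'|^2\qquad(y\in Y,\ h,h'\in H).
\end{equation}
\end{lemma}

A \emph{block with base $q\in\R^n$} is a Borel set $B$ of states of positive probability, together with a Borel price $P:B\to(q+C)\cap J$ and Borel functions $\hat y(p)$ and $\hat a_i(p)$, $i<N$. We require that, almost surely conditional on $B$:
\begin{enumerate}
\item[(B1)] $y=\hat y(P)$, and $x$ lies in a fixed cell of $\mathcal P$;
\item[(B2)] $\sum_{i<N}\hat a_i(P)+d_N(x,P)=z$;
\item[(B3)] $\hat a_i(P)\in O_i(P)$ and $|\hat a_i(P)-d_i(x,P)|\le\varepsilon$;
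\item[(B4)] $m_i(x,P,\hat a_i(P))$ has mean zero under the conditional law of $x$ given $P$ and $B$.
\end{enumerate}
In words, a block is an equilibrium of the market restricted to $B$.

\begin{lemma}[Blocks are everywhere]\label{l:block}
Suppose Assumption~\ref{a:conc} holds, and the conclusion of Lemma~\ref{l:bal} holds for every tame set of positive probability. Let $\mathcal N\subset\R^n$ be Lebesgue null. Then every Borel set of states of positive probability contains a block whose base is not in $\mathcal N$.
\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Procedure 1: Local Pooling}
\begin{enumerate}
\item Among the states that have no price yet, choose a tame set $R$ of positive probability, and find balanced sets $A_e\subseteq R_e$.
\item Choose a base $q$ such that $q+C$ contains no price used so far.
\item For $(y,h)$ in a suitable set, put $p=q+c(y,h)$ and $e=(y,p,h)$. Assign the price $p$ to the states $(y,s,z_e(s))$ with $s\in A_e$.
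\item Continue until the remaining states have probability zero.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a family of blocks \emph{compatible} if its sets $B$ are pairwise disjoint and its sets $q+C$ are pairwise disjoint. By Zorn's lemma there is a maximal compatible family. It is countable, because blocks have positive probability. Denote its sets by $B_k$ and its bases by $q_k$.

The set $\mathcal N=\bigcup_k(q_k+C-C)$ is null, and for $q\notin\mathcal N$ the set $q+C$ misses every $q_k+C$. If the complement of $\bigcup_kB_k$ had positive probability, Lemmas~\ref{l:bal} and \ref{l:block} would therefore let us enlarge the family. So the blocks cover almost all states.

Define $P$ block by block. Since the sets $q_k+C$ are disjoint, the functions $\hat y$ and $\hat a_i$ also combine into single Borel functions of the price. Put
\[
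a_i(x_i,p)=\hat a_i(p)\quad(i<N),\qquad a_N(x_N,p)=d_N(\hat y(p),s,p),
\]
and extend all these functions by constants where they are undefined. The market clears by (B1) and (B2).

The price identifies the block, and hence $y$ and the cell of $\mathcal P$. Trader $N$ therefore knows $x$, and her position is optimal. For $i<N$, the signal $x_i$ is part of $y$. So the conditional law of $x$ given $(x_i,P)$ is its conditional law given $P$ and the block. For every $a\in O_i(p)$, concavity gives
\[
W_i(x,p,a)-W_i(x,p,\hat a_i(p))\le m_i(x,p,\hat a_i(p))\cdot(a-\hat a_i(p)).
\]
By (B4) the right side has conditional mean zero, so $\hat a_i(P)$ is optimal. By (B3), the equilibrium is $(\varepsilon,\mathcal P)$-revealing.
\end{proof}

\section{Limits of the Result: Nonexistence and Irregular Prices}\label{sec:limits}
One might hope that supply noise alone guarantees existence, or that the irregular prices above can always be replaced by smooth ones. This section shows that both hopes fail.

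We use a Grossman--Stiglitz market. There are two traders, each with utility $u(t)=-e^{-t}$. Trader~1 has no signal and trader~2 observes $s$. Given $s$, the payoff is normal with mean $s$ and variance one. Hence $d_i(s,p)=s-p$, and Assumptions~\ref{a:conc} and \ref{a:clear} hold with $J=\R$ and $O_i=\R^2$. Supply is independent of $(s,v)$, with density
\begin{equation}\label{eq:g}
g(z)\propto\exp\bigl(-z^2/2+\omega^{-1/2}\sin\omega z\bigr),\qquad\omega=\pi/2+2\pi k,\quad k\in\mathbb N.
\end{equation}
This density is positive and analytic. Its ratio to the standard normal density tends to one uniformly as $k\to\infty$.

In any equilibrium trader~2 holds $s-P$. Writing $w=s-z$ and $F(p)=p-a_1(p)$, market clearing becomes
\begin{equation}\label{eq:w}
w=F(P)\quad\text{almost surely.}
\end{equation}
Thus the price must reveal $w$. If trader~1's belief about $v$ has cumulant generating function $K$, her first-order condition is $K'(-a_1)=P$, that is,
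\begin{equation}\label{eq:foc}
P=K'(w-P).
\end{equation}

\subsection{A Market without Equilibrium}

\begin{theorem}\label{thm:none}
Let $s$ be uniform on $\{-1,1\}$. For all large $k$, the market with supply density \eqref{eq:g} has no equilibrium.
\end{theorem}

The proof shows that there are not enough prices to reveal $w$.

\begin{proof}
Suppose that there is an equilibrium, and let $P_\pm(w)=P(\pm1,\pm1-w)$. Since $g>0$, the equilibrium conditions hold in both of these states for Lebesgue-almost every $w$. We discard a Borel null set of $w$ containing the exceptions. Let $V=\{w:P_+(w)=P_-(w)\}$.

\textbf{Step 1: The possible prices.} By \eqref{eq:w}, observing the price is equivalent to observing $w$ and, when $w\notin V$, also $s$. For $w\notin V$, equation \eqref{eq:foc} gives $P_\pm(w)=(w\pm1)/2$. For $w\in V$, half the log odds of $s=1$ is
\[
b(w)=\frac12\log\frac{g(1-w)}{g(-1-w)}=w+\omega^{-1/2}\cos\omega w,
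\]
and $K'(t)=t+\tanh(t+b(w))$. The price is then the unique solution $\psi(w)$ of
\[
2\psi=w+\tanh\bigl(w-\psi+b(w)\bigr).
\]
This equation defines a smooth function $\psi$ on all of $\R$, with $|\psi(w)-w/2|<1/2$.

\textbf{Step 2: The pooled price is steep.} Differentiating gives
\begin{equation}\label{eq:slope}
\psi'(w)=\frac{1+2\sigma-\sigma\omega^{1/2}\sin\omega w}{2+\sigma},\qquad
\sigma=\cosh^{-2}\bigl(w-\psi(w)+b(w)\bigr).
\end{equation}
For $w\in[0,6]$ we have $\cosh^{-2}(11)\le\sigma\le1$. Let $I$ be the set of non-discarded $w\in[0,6]$ with $|\sin\omega w|\ge\omega^{-1/4}$. For large $k$, we have $\lambda(I)>4$ and $|\psi'|\ge1$ on $I$.

\textbf{Step 3: Counting prices.} By \eqref{eq:w}, different values of $w$ have different prices. So $\psi$ is injective on $I\cap V$, and the sets $\psi(I\cap V)$, $P_+(I\setminus V)$ and $P_-(I\setminus V)$ are disjoint. By the change of variables formula, their total length is
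\[
\int_{I\cap V}|\psi'|\,dw+\tfrac12\lambda(I\setminus V)+\tfrac12\lambda(I\setminus V)\ge\lambda(I)>4.
\]
All three sets lie in $[-1/2,7/2]$, which has length $4$. This is a contradiction.
\end{proof}

\subsection{A Market with Only Irregular Equilibria}
Now blur the signal. Claim~\ref{cl:suff}(a) applies, so Theorem~\ref{thm:main} provides an equilibrium.

\begin{proposition}\label{prop:lip}
Fix a large $k$. Let $s=\xi+\delta\zeta$, where $\xi$ is uniform on $\{-1,1\}$ and $\zeta$ is an independent standard normal. For all small $\delta>0$, the market has an equilibrium, but none whose price is locally Lipschitz in $(s,z)$.
\end{proposition}

The first step of the proof adapts the uniqueness arguments of \citet{PV} and \citet{BD}.

\begin{proof}
Suppose that $P$ is a locally Lipschitz equilibrium price. The pair $(s,w)$ has a positive density. So for almost every $w$ we have $F(P(s,s-w))=w$ for almost every $s$. Fix such a $w$. If $s\mapsto P(s,s-w)$ is not constant, its range contains an interval. Since locally Lipschitz maps of the line send null sets to null sets, $F^{-1}(w)$ then has positive length. This can happen for only countably many $w$. Hence $P$ is almost surely a function of $w$, and by \eqref{eq:w} it reveals exactly $w$.

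By \eqref{eq:foc}, $P=\psi_\delta(w)$ almost surely, where $\psi_\delta(w)$ solves
\[
p=K_{\delta,w}'(w-p),\qquad K_{\delta,w}(t)=\frac{t^2}2+\log\frac{\E[e^{ts}g(s-w)]}{\E[g(s-w)]}.
\]
Here the expectations are over $s$, with $w$ fixed. The function $p\mapsto p-K_{\delta,w}'(w-p)$ has slope at least $2$, and $g$ and $g'$ are bounded. So $\psi_\delta$ is well defined and continuously differentiable. By dominated convergence, $\psi_\delta\to\psi$ pointwise as $\delta\to0$.

By \eqref{eq:slope}, $\psi'$ is negative somewhere. Also $\psi(w)\to-\infty$ as $w\to-\infty$. So there are $w_1<w_2<w_3$ with $\psi(w_2)>\max\{\psi(w_1),\psi(w_3)\}$, and the same holds for $\psi_\delta$ when $\delta$ is small. Every price in some open interval is then attained by $\psi_\delta$ in both $(w_1,w_2)$ and $(w_2,w_3)$. As $\psi_\delta$ sends null sets to null sets, some price is attained at two distinct points at which $F(\psi_\delta(w))=w$. This is impossible.
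\end{proof}

\section{Extension to Several Assets}\label{sec:ext}
Only Lemma~\ref{l:bal} uses $n=1$. With several assets, the pooled signals must balance demand in every direction, so we replace Assumption~\ref{a:atom} by a rank condition.

\begin{assumption}[Full-rank influence]\label{a:rank}
The signal $s$ lies in $S=\R^n$ and has a conditional density $f(y,s)$ given $y$. Each $m_i$ is continuously differentiable in $(s,p,a)$. The matrix $\partial_sD(y,s,p)$ is invertible for $\mu\otimes\lambda$-almost every $(x,p)$.
\end{assumption}

\begin{theorem}\label{thm:multi}
For any number of assets, under Assumptions~\ref{a:conc}, \ref{a:clear} and \ref{a:rank}, there is an $(\varepsilon,\mathcal P)$-revealing equilibrium.
\end{theorem}

The proof is in Appendix~\ref{app:ext}. For an example, let the traders have CARA coefficients $r_i$. Let $s$ be $v$ plus independent Gaussian noise with invertible covariance $\Sigma$. Suppose that the convex hull of the support of $v$ given $y$ has the same nonempty interior $J$ for all $y$. Put
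\[
K_y(t)=\log\E\bigl[\exp(t\cdot v-v^\top\Sigma^{-1}v/2)\mid y\bigr].
\]
Then $\nabla K_y$ is a diffeomorphism from $\R^n$ onto $J$, and
\[
d_i(y,s,p)=\bigl(\Sigma^{-1}s-(\nabla K_y)^{-1}(p)\bigr)/r_i.
\]
All three assumptions hold. The joint law of the payoffs and the other signals is otherwise arbitrary, and so is the supply density.

\section{Related Literature and Conclusions}\label{sec:lit}
The linear equilibria of the CARA-normal model are due to \citet{GS}, \citet{Hellwig} and, for several assets, \citet{Admati}. \citet{BD} replaces normality by an exponential-family condition, and \citet{CYZ} treat multi-asset markets with contingent claims. Both keep CARA utility. These papers deliver tractable prices, which ours are not. Proposition~\ref{prop:lip} shows that some irregularity is unavoidable at our level of generality.

In general equilibrium theory, \citet{Kreps} and \citet{Green} gave examples of nonexistence. \citet{Radner} and \citet{Allen81} proved generic existence of fully revealing equilibria when signals are finite or of low dimension. \citet{JR} gave a robust counterexample when signals and prices have equal dimension. Theorem~\ref{thm:none} is an equal-dimension example in that tradition, set inside the Grossman--Stiglitz model with identical traders and common values. Another response to nonexistence relaxes the equilibrium concept, as in \citet{AS} and \citet{Allen85}. We keep exact inference and exact market clearing.

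The closest work is \citet{Jordan}. When signals have higher dimension than prices, he obtains discontinuous, nearly revealing equilibria for a residual set of economies. Our theorems reach such a conclusion for every noisy asset market that meets an explicit condition. With one asset, they need no differentiable structure on signals. \citet{PV} show in the CARA-normal model that discontinuous equilibria can approach full revelation. Theorem~\ref{thm:main} shows that this does not depend on those functional forms. We know of no published existence theorem that covers the markets treated here.

Our results have limits. They concern finitely many types of traders, and they do not say which equilibrium a trading mechanism would select. Assumption~\ref{a:atom} is sufficient but not necessary, since some markets with discrete signals do have equilibria. Within these limits, supply noise alone guarantees neither existence nor a loss of information, while an arbitrarily weak but diffuse private signal is enough for existence.

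\appendix

\section{Proofs from Section~\ref{sec:main}}\label{app:main}
We use two standard facts about Polish spaces \citep[Sections 15, 18 and 21]{Kechris}.
\begin{enumerate}
\item[(F1)] (Lusin--Souslin.) An injective Borel map on a Borel set has a Borel image and a Borel inverse.
\item[(F2)] (Jankov--von Neumann.) Let $\mathcal S\subseteq U\times\Theta$ be Borel, and give $U$ a $\sigma$-finite Borel measure. The projection of $\mathcal S$ on $U$ is measurable for the completion. On a Borel subset of the projection that omits only a null set, there is a Borel map $\theta$ with $(u,\theta(u))\in\mathcal S$.
\end{enumerate}

\subsection{Proof of Claim~\ref{cl:suff}}
(a) Let $K_x$ be the cumulant generating function of $v$ given $x$, and let $r_i$ be the CARA coefficients. The first-order condition is $K_x'(-r_id_i)=p$, so
\[
D(x,p)=-\Bigl(\sum_{i<N}1/r_i\Bigr)(K_x')^{-1}(p).
\]
Suppose that $D(x,\cdot)$ and $D(x',\cdot)$ agree on a non-null set. Then the analytic functions $K_x'$ and $K_{x'}'$ agree on an uncountable set. Hence $K_x=K_{x'}$, and the two conditional laws of $v$ coincide. It follows that the set of $(y,s,s',p)$ with $D(y,s,p)=D(y,s',p)$ is null. By Fubini's theorem, for almost every $(y,p)$, two independent draws of $D(y,s,p)$ differ almost surely. This is Assumption~\ref{a:atom}.

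(b) Up to a positive factor, $m_i(y,s,p,a)$ equals
\[
\E\bigl[(v-p)\,u_i'(a(v-p))\,\ell(s\mid v,y)\mid y\bigr].
\]
Take $s'>s$ and $a=d_i(y,s,p)$, and let $\rho(v)=\ell(s'\mid v,y)/\ell(s\mid v,y)$. The displayed expectation is zero. So $m_i(y,s',p,a)$ has the sign of
\[
\E\bigl[(v-p)\bigl(\rho(v)-\rho(p)\bigr)u_i'(a(v-p))\,\ell(s\mid v,y)\mid y\bigr].
\]
This is positive, because Assumption~\ref{a:conc} rules out $v=p$ almost surely. Thus each $d_i$, and hence $D$, is strictly increasing in $s$. Since $\mu_y$ has a density, the law of $D$ has no atoms. \qed

\subsection{Proof of Lemma~\ref{l:bal}}
\textbf{Step 0: Measurability.} We will use candidate sets $A_e(\theta)\subseteq R_e$, indexed by a Euclidean parameter $\theta$, such that $\{(e,\theta,s):s\in A_e(\theta)\}$ is Borel. The set of $(e,\theta,(a_i)_{i<N})$ for which $A_e(\theta)$ is balanced at $e$ by $(a_i)$ is then Borel. By (F2), it suffices to show that some candidate is balanced for every $e$ in a set of positive measure.

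\textbf{Step 1: Density points.} Let $Z(x,p)=\sum_{i\le N}d_i(x,p)$ and $R^x=\{z:(x,z)\in R\}$. Call $(x,p)$ \emph{good} if $Z(x,p)$ is a Lebesgue density point of $R^x$. The good pairs form a Borel set.

For $x$ in a set of positive $\mu$-measure, $R^x$ has positive length. For almost every such $x$, almost every point of $R^x$ is a density point and lies in $Z(x,J)$. The latter follows from Assumption~\ref{a:clear} and the positivity of $g$ on $R$. The map $Z(x,\cdot)$ is continuously differentiable, so it sends null sets to null sets. Hence the good pairs have positive $\mu\otimes\lambda$ measure.

By countable additivity, there are a number $r_0>0$, a closed cube $\Gamma\subset\R^{N-1}$ of side $\varepsilon$, and a Borel set $G$ of good pairs of positive measure, such that every $(x,p)\in G$ satisfies $(d_i(x,p))_{i<N}\in\Gamma$ and
\begin{equation}\label{eq:dens}
\lambda\bigl([Z(x,p)-r,\,Z(x,p)+r]\setminus R^x\bigr)\le r/3\qquad(0<r\le r_0).
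\end{equation}

\textbf{Step 2: Signals on both sides of $h$.} Let $G_{y,p}=\{s:(y,s,p)\in G\}$. For $(y,p)$ in a set of positive measure, $\mu_y(G_{y,p})>0$ and the law of $D(s):=D(y,s,p)$ is atomless. Fix such a pair $(y,p)$.

Some interval of length $r_0$ contains $D(s)$ for a positive measure of $s\in G_{y,p}$, and ties have probability zero. So the pairs $(s,s')\in G_{y,p}^2$ with
\[
0<r:=D(s')-D(s)\le r_0
\]
have positive $\mu_y\otimes\mu_y$ measure. Take such a pair, let $h\in(D(s),D(s'))$, and let $e=(y,p,h)$. Then $z_e(s)=Z(y,s,p)+h-D(s)$ is within $r$ of $Z(y,s,p)$. By \eqref{eq:dens}, $s\in R_e$ for all such $h$ outside a set of length at most $r/3$. The same holds for $s'$. So both $s$ and $s'$ lie in $R_e$ for a set of $h$ of length at least $r/3$.

By Fubini's theorem, for $e$ in a set of positive measure, both
\[
S_e^-=\{s\in R_e\cap G_{y,p}:D(s)<h\}\quad\text{and}\quad S_e^+=\{s\in R_e\cap G_{y,p}:D(s)>h\}
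\]
have positive $\mu_y$-measure. We may also assume that $\mu_y$ is atomless, since Assumption~\ref{a:atom} implies this for almost every $y$.

\textbf{Step 3: Exact balance.} Fix such an $e$, and suppress $y$ and $p$. By countable additivity there are rational vectors $\alpha,\beta\in\R^{N-1}$ with $\sum_i\alpha_i<h<\sum_i\beta_i$ such that
\[
A^-=\{s\in S_e^-:d_i(s)\le\alpha_i\ \forall i<N\},\qquad
A^+=\{s\in S_e^+:d_i(s)\ge\beta_i\ \forall i<N\}
\]
both have positive measure. Fix once and for all a Borel injection $\tau:S\to[0,1)$, and set
\[
A(t)=\begin{cases}
A^-\cup(A^+\cap\{\tau<t\}),&0\le t\le1,\\
(A^-\cap\{\tau\ge t-1\})\cup A^+,&1\le t\le2.
\end{cases}
\]
These are the candidates of Step~0, with $\theta=(\alpha,\beta,t)$. Each has positive and finite $\mu^e$-measure. Also $A(0)=A^-$ and $A(2)=A^+$.

Since $R$ is tame, the function
\[
M_i(t,a)=\int_{A(t)}m_i(s,a)\,\mu^e(ds)
\]
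is finite, continuous and strictly decreasing in $a\in O_i(p)$. It is continuous in $t$, because $\mu_y$ is atomless. It is nonnegative at $a=\inf_{A(t)}d_i$ and nonpositive at $a=\sup_{A(t)}d_i$. Both of these points lie in $O_i(p)$, because $d_i$ is continuous on a compact regular set. So $M_i(t,\cdot)$ has a unique zero $a_i(t)$, which lies between these points and is continuous in $t$.

Now $\sum_ia_i(0)\le\sum_i\alpha_i<h<\sum_i\beta_i\le\sum_ia_i(2)$. By the intermediate value theorem, \eqref{eq:bal} holds for some $t$. Finally, $a_i(t)$ and all the values $d_i(s)$, $s\in A(t)$, lie in the $i$th side of $\Gamma$. They therefore differ by at most $\varepsilon$. \qed

\subsection{Proof of Lemma~\ref{l:code}}
Let $C_0=\{\sum_{j\ge1}\epsilon_j4^{-j}:\epsilon_j\in\{0,1\}\}$ and $C=C_0^n$. A point of $C_0$ determines its digits. For each $j$, the set $C_0-C_0$ is covered by $3^j$ intervals of length $4^{-j}$. So $C-C$ is null.

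Fix a Borel injection $\iota:Y\to\{0,1\}^{\mathbb N}$. For $t\in\R$ let $b_j(t)=\lfloor2^jt\rfloor\bmod2$, and put $\gamma(t)=\sum_{j\ge1}b_j(t)4^{-2j}$. Define the $l$th coordinate of $c$ by
\[
c_l(y,h)=\gamma(h_l)+\sum_{j\ge1}\iota_j(y)4^{-(2j-1)}.
\]
Then $c(y,h)\in C$, and it determines $y$ and the fractional parts of the coordinates of $h$.

Let $T_m=\{t:\operatorname{dist}(t,2^{-j}\mathbb Z)\ge4^{-j}\text{ for all }j\ge m\}$. These sets increase with $m$, and by the Borel--Cantelli lemma they cover almost all of $\R$. Let $t,t'\in T_m$ with $0<|t-t'|<4^{-m}$. Choose $j\ge m$ with $4^{-j-1}\le|t-t'|<4^{-j}$. No point of $2^{-j}\mathbb Z$ lies between $t$ and $t'$, so their first $j$ binary digits agree. Hence
\[
|\gamma(t)-\gamma(t')|\le16^{-j}/15\le2|t-t'|^2.
\]
For each $m$, partition $\R^n$ into half-open dyadic cubes of diameter less than $\min\{r,4^{-m}\}$. Take as the sets $H$ the intersections of these cubes with $T_m^n$. Then \eqref{eq:flat} holds. Integer parts are constant on each $H$, so $c$ is injective on $Y\times H$. \qed

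\subsection{Proof of Lemma~\ref{l:block}}
Pass to a tame subset $R$ of positive probability, with regular set $X'$. Take $E$, $A_e$ and $a_i(e)$ as in Lemma~\ref{l:bal}.

\textbf{Step 1: Choosing the base.} We shrink $E$ twice, keeping its measure positive. First, arrange that all its prices lie in one closed ball $J'\subset J$. Let $L\ge1$ be a Lipschitz constant for $d_N(x,\cdot)$ on $J'$, valid for all $x\in X'$. Second, arrange that all its values of $h$ lie in one set $H$ from Lemma~\ref{l:code}, of diameter less than $1/(4L)$.

The map $(y,q,h)\mapsto(y,q+c(y,h),h)$ preserves $\nu\otimes\lambda\otimes\lambda$, because it translates $q$ for each fixed $(y,h)$. By Fubini's theorem, the set
\[
E_q=\{(y,h):(y,q+c(y,h),h)\in E\}
\]
has positive measure for a non-null set of $q$. Fix such a $q\notin\mathcal N$. Write $p(y,h)=q+c(y,h)$ and $e(y,h)=(y,p(y,h),h)$.

\textbf{Step 2: Changing variables.} On the Borel set
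\[
\tilde B=\{(y,s,h):(y,h)\in E_q,\ s\in A_{e(y,h)}\},
\]
define $\Psi(y,s,h)=(y,s,T_{y,s}(h))$, where $T_{y,s}(h)=h+d_N(y,s,p(y,h))$. The image of $\Psi$ lies in $R$. For two points of $\tilde B$ with the same $(y,s)$, inequality \eqref{eq:flat} gives
\[
|T_{y,s}(h)-T_{y,s}(h')-(h-h')|\le2L|h-h'|^2\le\tfrac12|h-h'|.
\]
So $\Psi$ is injective. By (F1), $B=\Psi(\tilde B)$ is Borel and $\Psi^{-1}$ is Borel.

On a subset of its domain of small diameter $r$, the map $T_{y,s}$ changes distances by a factor between $1-2Lr$ and $1+2Lr$. It therefore changes Lebesgue measure by a factor between $(1-2Lr)^n$ and $(1+2Lr)^n$. Partitioning the domain, using injectivity, and letting $r\to0$ shows that $T_{y,s}$ preserves Lebesgue measure. Hence, in the coordinates $(y,s,h)$, the law of the state restricted to $B$ is
\begin{equation}\label{eq:law}
\mathbf 1_{E_q}(y,h)\,\mathbf 1_{A_{e(y,h)}}(s)\;\mu^{e(y,h)}(ds)\,\nu(dy)\,dh.
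\end{equation}
In particular, $B$ has positive probability.

\textbf{Step 3: Prices and beliefs.} Give the state $\Psi(y,s,h)$ the price $P=p(y,h)$. The map $p(\cdot,\cdot)$ is injective on $E_q$. By (F1), $y$ and $h$ are Borel functions of $P$. Define $\hat y(P)=y$ and $\hat a_i(P)=a_i(e(y,h))$.

Property (B1) holds because $B\subseteq R$ and $R$ is tame. Properties (B2) and (B3) hold by balance and the definition of $T_{y,s}$. Conditioning on $P$ within $B$ is the same as conditioning on $(y,h)$. By \eqref{eq:law}, the conditional law of $s$ is then $\mu^e$ restricted to $A_e$ and normalized, with $e=e(y,h)$. So (B4) is the second equation in \eqref{eq:bal}. \qed

\section{Proof of Theorem~\ref{thm:multi}}\label{app:ext}
Lemmas~\ref{l:code} and \ref{l:block} and the final argument for Theorem~\ref{thm:main} are valid for every $n$. It remains to prove the conclusion of Lemma~\ref{l:bal} under Assumption~\ref{a:rank}. Let $R$ be tame with positive probability. After removing a set of probability zero, we may assume that $f(y,s)>0$ on $R$. Our candidate sets are the intersections of $R_e$ with balls, so Step~0 of the proof of Lemma~\ref{l:bal} applies. We write $\mathbb B(\theta,\rho)$ for the closed ball with center $\theta$ and radius $\rho$.

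\textbf{Step 1: Density points.} Let $R^y=\{(s,z):(y,s,z)\in R\}\subseteq\R^{2n}$, and again let $Z=\sum_{i\le N}d_i$. Call $(y,s_0,p)$ good if $(s_0,Z(y,s_0,p))$ is a density point of $R^y$ and $\Lambda=\partial_sD(y,s_0,p)$ is invertible.

For a positive $\mu$-measure of $(y,s_0)$, there is a non-null set of $z\in Z(y,s_0,J)$ such that $(s_0,z)$ is a density point of $R^y$. This follows from the Lebesgue density theorem and Assumption~\ref{a:clear}. Since $Z(y,s_0,\cdot)$ sends null sets to null sets, Assumption~\ref{a:rank} implies that the good triples have positive measure. So it suffices to fix a good triple and find a non-null set of $h$ for which some candidate is balanced at $(y,p,h)$.

Suppress $y$ and $p$. Write $R_h$ and $\mu^h$ for $R_e$ and $\mu^e$, and let $h_0=D(s_0)$. The map $(s,h)\mapsto(s,h+d_N(s))$ is a $C^1$ diffeomorphism. Hence $(s_0,h_0)$ is a density point of $\{(s,h):s\in R_h\}$.

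\textbf{Step 2: Demand under a concentrated belief.} There are $K_1,\kappa>0$ such that, near $(s_0,d_i(s_0))$, each $m_i$ is $K_1$-Lipschitz in $s$ and satisfies
\begin{equation}\label{eq:mono}
\bigl(m_i(s,a)-m_i(s,a')\bigr)\cdot(a-a')\le-\kappa|a-a'|^2.
\end{equation}
Let $Q$ be a probability measure on $\mathbb B(\theta,\rho)$, with $\theta$ near $s_0$ and $\rho$ small. The field $a\mapsto\int m_i(s,a)\,Q(ds)$ is the gradient of a strictly concave function. Its norm at $a=d_i(\theta)$ is at most $K_1\rho$. By \eqref{eq:mono}, it points strictly inward on the sphere of radius $2K_1\rho/\kappa$ around $d_i(\theta)$. It therefore has a unique zero $a_i(Q)$, which lies inside that sphere. By \eqref{eq:mono} again, $a_i(Q)$ is continuous in $Q$ in total variation. Choose $K\ge2K_1/\kappa$ that is also a Lipschitz constant for every $d_i$ near $s_0$. Then
\begin{equation}\label{eq:close}
|a_i(Q)-d_i(\theta)|\le K\rho,\qquad |a_i(Q)-d_i(s)|\le2K\rho\quad(s\in\mathbb B(\theta,\rho)).
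\end{equation}

\textbf{Step 3: Exact balance.} Fix $\eta\in(0,1)$ with $NK\eta\|\Lambda^{-1}\|\le1/3$. Let $r$ be small and put $\rho=\eta r$. Average the volume of $\mathbb B(s_0,2r)\setminus R_h$ over the ellipsoid $\{h:|\Lambda^{-1}(h-h_0)|\le r/3\}$. By Step~1 this average is $o(r^n)$. So, for small $r$ and a non-null set of $h$ in the ellipsoid, this volume is less than the volume of a ball of radius $\rho$.

Fix such an $h$. For every $\theta\in\mathbb B(s_0,r)$, the set $A(\theta)=R_h\cap\mathbb B(\theta,\rho)$ has positive volume, and hence positive and finite $\mu^h$-measure. Let $Q_\theta$ be the normalized restriction of $\mu^h$ to $A(\theta)$. It is continuous in $\theta$ in total variation, because $\mu^h$ has a density. So $\Phi(\theta)=\sum_{i<N}a_i(Q_\theta)$ is continuous. By \eqref{eq:close} and the differentiability of $D$,
\[
\bigl|\Lambda^{-1}(\Phi(\theta)-h_0)-(\theta-s_0)\bigr|\le r/3+o(r),
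\]
uniformly in $\theta$ and $h$. For small $r$, the map $\theta\mapsto\theta-\Lambda^{-1}(\Phi(\theta)-h)$ therefore sends $\mathbb B(s_0,r)$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi(\theta)=h$. Taking $r$ small enough that $2K\rho\le\varepsilon$, the set $A(\theta)$ is balanced by the positions $a_i(Q_\theta)$. \qed

\end{document}
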